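# The map from wave functions to densities is open: an answer to a question of Lieb

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1983 Lieb asked whether the map Ψ ↦ √ρ_Ψ, from an N-particle wave function to the square root of its density, is open in H¹. We prove that it is open for all N ≥ 2, for fermions and bosons, in every dimension and for every spin. For N = 1 it fails to be open exactly when the particle is spinless and the dimension is at least two. We also prove openness on Slater determinants. It follows that the Levy–Lieb functional, the Lieb functional, the Kohn–Sham kinetic energy and the exact exchange-correlation energy are continuous functions of √ρ ∈ H¹.

## 1. The problem and the results

Let 𝔥 = L²(ℝ^d; ℂ^q), and let 𝔥_N be either the antisymmetric or the symmetric subspace of 𝔥^{⊗N}. Let 𝒲_N be the set of unit vectors of 𝔥_N that lie in H¹, with the H¹ topology. For Ψ ∈ 𝒲_N put

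$$\rho_\Psi(x)=\int|\Psi(x,y_2,\dots,y_N)|^2\,dy_2\cdots dy_N,$$

with all spins summed. We normalize densities to mass one, so ρ_Ψ belongs to

$$\mathcal D=\Big\{\rho\ge0:\ \int\rho=1,\ \sqrt\rho\in H^1(\mathbb R^d)\Big\}.$$

We give 𝒟 the metric ‖√ρ − √ρ′‖_{H¹}.

The map Ψ ↦ ρ_Ψ is continuous and onto 𝒟 [9]. Lieb [9, Question 2] asked whether it is open:

> Given Ψ ∈ 𝒲_N and ρ_n → ρ_Ψ in 𝒟, are there Ψ_n ∈ 𝒲_N with density exactly ρ_n and Ψ_n → Ψ in H¹?

### Previous results

The best result I know is due to Bindini and De Pascale [1]. They answer the question positively when Ψ is spinless, symmetric and real-valued. If Ψ ≥ 0, their Ψ_n are also nonnegative. They leave open complex wave functions, spin, and fermions, which are the case relevant to electrons.

Recently, Cancès et al. [2] used the implicit function theorem to study fixed-density sets as manifolds in Sobolev spaces on the torus. That approach divides by the density and inverts a linearization. In Lieb's setting densities decay at infinity and may vanish, and no nondegeneracy is assumed.

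### New results

**Theorem 1.** Let d, q, N ≥ 1, with either statistics. The map 𝒲_N → 𝒟, Ψ ↦ ρ_Ψ, is open unless N = 1, q = 1 and d ≥ 2. In that case it is not open.

A *frame* is an orthonormal system Φ = (φ_1, …, φ_N) of H¹ functions in 𝔥. Its Slater determinant has density ρ_Φ = N⁻¹ Σ|φ_j|².

**Theorem 2.** For N ≥ 2, the map Φ ↦ ρ_Φ from frames, with the H¹ topology, to 𝒟 is open.

For the application, let w ∈ L^p + L^∞ be a real, even pair potential. Here p = 1 if d = 1, p > 1 if d = 2, and p = d/2 if d ≥ 3. The Coulomb potential in ℝ³ is included. Put

$$\mathcal Q(\Psi)=\tfrac12\|\nabla\Psi\|^2+\sum_{i<j}\langle\Psi,w(y_i-y_j)\Psi\rangle .$$

The standard fermionic density functionals [8, 9] are:

- the Levy–Lieb functional F_LL[ρ] = min{𝒬(Ψ) : ρ_Ψ = ρ};
- the Lieb functional F_L[ρ], the same minimum over mixed states;
- the Kohn–Sham kinetic energy T_S[ρ] = min{½ Σ‖∇φ_j‖² : ρ_Φ = ρ};
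- the exchange-correlation energy E_xc[ρ] = F_LL[ρ] − T_S[ρ] − (N²/2) ∬ w(x−y)ρ(x)ρ(y) dx dy.

**Theorem 3.** For N ≥ 2, the functionals F_LL, F_L, T_S and E_xc are continuous on all of 𝒟. If ρ_n → ρ in 𝒟, every sequence of minimizers for F_LL[ρ_n] has a subsequence converging in H¹ to a minimizer for F_LL[ρ].

Lower semicontinuity of the first three functionals is standard. The new part is upper semicontinuity at every density.

### Method

The strategy comes from Weis [11], who studied two observables in finite dimensions. There, continuity of a constrained optimizer is governed by openness of the expectation map, and openness is transferred from mixed states to pure states. The transfer has two steps. Shirokov's strong stability [10] splits a nearby mixed state into a nearby pure state and a remainder. Planar convexity of the numerical range then disposes of the remainder.

We follow the same route for the infinitely many observables that make up the density. Lemma 1 gives openness for mixed one-body states, and Lemma 2 splits off a nearby pure N-body state. The convexity argument is not available here. Theorem 4 replaces it by absorbing the remainder into the pure state, with exactly the same total density and almost no extra kinetic energy.

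## 2. Notation

Write Π_u = |u⟩⟨u|, also when u is not normalized. The trace and Hilbert–Schmidt norms are ‖·‖₁ and ‖·‖₂. The notation X = Y + O₁(η) means ‖X − Y‖₁ ≤ Cη.

For a positive trace-class operator Γ = Σ Π_{u_j} on 𝔥, put

$$\rho_\Gamma=\sum_j|u_j|^2,\qquad E(\Gamma)=\operatorname{Tr}(1-\Delta)\Gamma=\sum_j\|u_j\|_{H^1}^2 .$$

Both are independent of the decomposition, additive, and monotone in Γ.

Scalar functions are regarded as elements of 𝔥 by means of a fixed unit spinor. Put u^{(k)}(x) = e^{ikx₁}u(x), where x₁ is the first coordinate of x ∈ ℝ^d.

For f = √ρ_Γ, the Hoffmann-Ostenhof inequality [6] says ‖f‖²_{H¹} ≤ E(Γ). Since f is real,

$$\rho_{\Pi_{f^{(k)}}}=\rho_\Gamma,\qquad E(\Pi_{f^{(k)}})\le E(\Gamma)+k^2\operatorname{Tr}\Gamma. \tag{1}$$

For Hilbert–Schmidt operators X, Y with values in 𝔥,

$$\|XX^*-YY^*\|_1\le(\|X\|_2+\|Y\|_2)\|X-Y\|_2,\qquad \|\sqrt{\rho_{XX^*}}-\sqrt{\rho_{YY^*}}\|\le\|X-Y\|_2. \tag{2}$$

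The second inequality follows from the triangle inequality in ℓ², applied at each point x.

For a ∈ 𝔥_N, not necessarily normalized, let γ_a = Tr_{2,…,N}|a⟩⟨a|. Then Tr γ_a = ‖a‖², and γ_a has density ρ_a. Moreover E(γ_a) = ‖a‖² + N⁻¹‖∇a‖² is the square of a Hilbert norm equivalent to the H¹ norm. Put

$$n_a(v)=\langle v,\gamma_av\rangle^{1/2},\qquad \|a\|_*=\sup_{\|v\|=1}n_a(v)=\|\gamma_a\|^{1/2}\le\|a\|.$$

The number n_a(v) is the norm of the contraction of a with v in any one variable. Hence it is a seminorm in a, and ‖·‖_* is a norm.

We also use a standard consequence of Rellich's theorem. If (a_m) is bounded in H¹ and the densities ρ_{a_m} are tight, then a subsequence converges in L² and weakly in H¹.

## 3. Four lemmas

**Lemma 1 (openness for mixed states).** Let ρ_n → ρ in 𝒟. Suppose ρ = Σ_{j≥1}|u_j|² with Σ‖u_j‖²_{H¹} < ∞, and put u₀ = 0. Then there are u_{n,j}, j ≥ 0, with

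$$\sum_{j\ge0}|u_{n,j}|^2=\rho_n,\qquad \sum_{j\ge0}\|u_{n,j}-u_j\|_{H^1}^2\to0 .$$

If the u_j are real scalar functions, so are the u_{n,j}.

*Proof.* Regard U = (u_j)_{j≥1} as an H¹ function with values in a Hilbert space K. Put s = |U| = √ρ and s_n = √ρ_n. Define F : K × ℝ → K × ℝ by F(0,0) = 0 and

$$F(X,\tau)=\frac{\big(2\tau^2X,\ \tau(\tau^2-|X|^2)\big)}{\tau^2+|X|^2}.$$

Then |F(X,τ)| = |τ| and F(X,|X|) = (X,0). Away from the origin, F is smooth with bounded derivative, so F is globally Lipschitz. Thus V_n = F(U,s_n) lies in H¹, satisfies |V_n| = s_n, and converges to (U,0) in L².

On {s > 0},

$$\nabla V_n-(\nabla U,0)=DF(U,s_n)(0,\nabla s_n-\nabla s)+\big[DF(U,s_n)-DF(U,s)\big](\nabla U,\nabla s).$$

The first term tends to zero in L². So does the second, by dominated convergence along subsequences on which s_n → s almost everywhere.

On {s = 0} we have ∇U = 0 and ∇s = 0 almost everywhere, so |∇V_n| ≤ C|∇s_n − ∇s| there.

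Hence V_n → (U,0) in H¹. Take the u_{n,j} to be the components of V_n, with u_{n,0} the component in ℝ. ∎

The contraction in the next lemma is that of Datta and Renner [3].

**Lemma 2 (domination).** Let Γ, κ ≥ 0 be trace class. There is a contraction G on 𝔥 such that every B with 0 ≤ B ≤ Γ + κ satisfies

$$GBG^*\le\Gamma,\qquad \|(1-G)B^{1/2}\|_2^2\le\operatorname{Tr}\kappa .$$

If b ∈ 𝔥_N and γ_b ≤ Γ + κ, then b′ = G^{⊗N}b satisfies

$$\gamma_{b'}\le\Gamma,\qquad \|b'-b\|\le N\sqrt{\operatorname{Tr}\kappa},\qquad \|b\|^2-\|b'\|^2\le N\operatorname{Tr}\kappa .$$

*Proof.* Put S = Γ + κ. Since ‖Γ^{1/2}v‖ ≤ ‖S^{1/2}v‖ for all v, there is a contraction G with GS^{1/2} = Γ^{1/2}. Then GBG\* ≤ GSG\* = Γ.

Operator monotonicity gives S^{1/2} ≥ Γ^{1/2}, so Tr S^{1/2}Γ^{1/2} ≥ Tr Γ. Therefore

$$\|(1-G)B^{1/2}\|_2^2\le\|(1-G)S^{1/2}\|_2^2=\|S^{1/2}-\Gamma^{1/2}\|_2^2\le\operatorname{Tr}\kappa .$$

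Because G is a contraction, n_{b′}(v) ≤ n_b(G\*v). Thus γ_{b′} ≤ Gγ_bG\* ≤ Γ. Telescoping over the N variables gives ‖b′ − b‖ ≤ N‖(1−G)γ_b^{1/2}‖₂.

Finally, 1 − (G\*G)^{⊗N} ≤ Σ_i (1 − G\*G)_i, so

$$\|b\|^2-\|b'\|^2\le N\operatorname{Tr}(1-G^*G)\gamma_b\le N\operatorname{Tr}(1-G^*G)S=N\operatorname{Tr}\kappa. \qquad∎$$

Using phases to make orbitals orthogonal at fixed density goes back to Harriman and Lieb [5, 9]. We need an averaged version.

**Lemma 3 (oscillation).**

(a) For u ∈ H¹ and z ∈ 𝔥,

$$\int_{\mathbb R}|\langle z,u^{(k)}\rangle|^2\,dk\le2\pi\|z\|^2\|u\|\|\nabla u\| .$$

(b) Let ‖u‖ = 1, ‖∇u‖ ≤ L and R ≥ 4L. Let A ≥ 0 have finite energy, and let z_1, …, z_m be unit vectors. Then there are k ∈ [R,2R] and a unit vector v such that

$$\|v-u^{(k)}\|\le\frac{4L}{R},\qquad |\langle z_i,v\rangle|^2\le C_m\frac LR,\qquad \langle v,Av\rangle\le C_m\frac{L\,E(A)}{R^3}.$$

*Proof.* (a) Write x = (t,x′) and m_u(t) = ∫|u(t,x′)|²dx′. Then

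$$\sup m_u\le\tfrac12\int|m_u'|\le\|u\|\|\nabla u\|. \tag{3}$$

The function k ↦ ⟨z,u^{(k)}⟩ is the Fourier transform of t ↦ ⟨z(t,·),u(t,·)⟩. The latter has squared modulus at most m_z(t)m_u(t). Apply Plancherel's theorem and (3).

(b) Let H be the Fourier projection onto |p₁| ≥ R/2. Then ‖Hu‖ ≤ 2L/R ≤ 1/2. Let ũ be the normalization of u − Hu. It satisfies ‖ũ − u‖ ≤ 4L/R and ‖∇ũ‖ ≤ 2L. Also Hũ^{(k)} = ũ^{(k)} for k ≥ R.

By (a), the average of |⟨z_i,ũ^{(k)}⟩|² over k ∈ [R,2R] is at most 4πL/R.

Write A = Σ Π_{e_j}. For k ≥ R we have ⟨ũ^{(k)},Aũ^{(k)}⟩ = Σ|⟨He_j,ũ^{(k)}⟩|². By (a), its average over [R,2R] is at most

$$\frac{4\pi L}{R}\sum_j\|He_j\|^2\le\frac{16\pi L\,E(A)}{R^3}.$$

By Markov's inequality, there is a k for which each of these m + 1 quantities is at most m + 2 times the bound on its average. Take v = ũ^{(k)}. ∎

For vectors v_1, …, v_N define

$$[v_1,\dots,v_N]=\frac1{\sqrt{(N-1)!}}\sum_{\pi\in S_N}\epsilon(\pi)\,v_{\pi(1)}\otimes\dots\otimes v_{\pi(N)}\in\mathfrak h_N .$$

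Here ε(π) is the sign of π for fermions and 1 for bosons.

**Lemma 4 (adding a determinant or permanent).** Let N ≥ 2. Let v_1, …, v_N be unit vectors with |⟨v_i,v_j⟩| ≤ ζ for i ≠ j. Let b ∈ 𝔥_N, μ ≥ 0 and b′ = b + √μ [v_1, …, v_N]. Then

$$\Big\|\gamma_{b'}-\gamma_b-\mu\sum_j\Pi_{v_j}\Big\|_1\le C_N\Big(\mu\zeta+\sqrt\mu\,\big(n_b(v_{N-1})+n_b(v_N)\big)\Big).$$

*Proof.* Expand γ_{[v_1,…,v_N]} as a sum over pairs of permutations. The diagonal pairs give Σ Π_{v_j}. Two distinct permutations differ at some position i ≥ 2, so every other term has trace norm at most ζ.

Up to constants and adjoints, each cross term with b has the form √μ |z⟩⟨v_{π(1)}|. Here z is the contraction of b with v_{π(2)} ⊗ … ⊗ v_{π(N)}. At least one of v_{N−1} and v_N occurs in this product, so ‖z‖ ≤ n_b(v_{N−1}) + n_b(v_N). ∎

## 4. Absorbing the remainder

Fix N ≥ 2 and σ ∈ 𝒟. A *pair* (a,Γ) consists of a ∈ 𝔥_N and a one-body operator Γ with

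$$\gamma_a\le\Gamma,\qquad \rho_\Gamma=\sigma,\qquad E(\Gamma)<\infty .$$

No Pauli constraint is imposed on Γ. The *defect* of the pair is δ = Tr(Γ − γ_a) = 1 − ‖a‖².

**Theorem 4.** For each M ≥ 1 there are δ₀ > 0 and C, depending on N and M but not on σ, with the following property. For every pair with E(Γ) ≤ M and defect δ ≤ δ₀, there is Ψ ∈ 𝒲_N with

$$\rho_\Psi=\sigma,\qquad E(\gamma_\Psi)\le E(\Gamma)+C\delta^{1/100},\qquad \|\Psi-a\|_*\le C\delta^{1/100}.$$

The proof reduces the defect step by step. Each step is first carried out approximately and then corrected with the next lemma.

**Lemma 5 (restoring a pair).** Let Γ̂ ≥ 0 have finite energy and density (1+r)σ, where r ≥ 0. Suppose b ∈ 𝔥_N and B ≥ 0 satisfy ‖Γ̂ − γ_b − B‖₁ ≤ η ≤ 1. Then there is a pair (a′,Γ′) with

$$\delta'\le\operatorname{Tr}B+(N+1)\eta,\qquad E(\Gamma')\le E(\hat\Gamma),\qquad \|a'-b\|\le r+N\sqrt\eta .$$

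*Proof.* Put Γ′ = Γ̂/(1+r), b̃ = b/√(1+r) and κ = |Γ′ − γ_{b̃} − B/(1+r)|. Then Tr κ ≤ η and γ_{b̃} ≤ Γ′ + κ. Taking traces gives 1 − Tr B − η ≤ ‖b̃‖² ≤ 2, and therefore ‖b − b̃‖ ≤ r. Apply Lemma 2 to b̃. ∎

Define the *cost* of replacing (a,Γ) by (a′,Γ′) as max{E(Γ′) − E(Γ), ‖a′ − a‖_*}.

**Proposition 6 (one step).** For each M ≥ 1 there are δ₀ > 0 and C, depending only on N and M, with the following property. Every pair with E(Γ) ≤ M and 0 < δ ≤ δ₀ can be replaced by a pair satisfying one of:

- **(A)** δ′ ≤ δ/2, with cost at most Cδ^{1/100};
- **(B)** δ′ ≤ δ − δ^{26/25}/16, with cost at most Cδ^{1/10}.

*Proof.* Constants depend only on N and M, and δ is taken small in terms of them. Put

$$\theta=\sqrt\sigma,\qquad f=\sqrt{\rho_{\Gamma-\gamma_a}},\qquad R=\delta^{-2/5}.$$

Then ‖θ‖ = 1, ‖θ‖²_{H¹} ≤ M and ‖f‖² = δ.

Suppose we are given A ≥ 0 with E(A) ≤ C and at most N + 1 unit vectors z_i. Lemma 3(b), applied to θ, gives k ∈ [R,2R] and a unit vector v with

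$$\Pi_v=\Pi_{\theta^{(k)}}+O_1(\delta^{2/5}),\qquad |\langle z_i,v\rangle|\le C\delta^{1/5},\qquad \langle v,Av\rangle^{1/2}\le C\delta^{3/5}. \tag{4}$$

Call (v,k) a *partner* for A and the z_i. Adding μΠ_{θ^{(k)}} to an operator adds μσ to its density and at most Cμδ^{−4/5} to its energy.

### The case N ≥ 3

Put v_1 = f/√δ. For j = 2, …, N, choose successively a partner (v_j,k_j) for γ_a and v_1, …, v_{j−1}. Set

$$b=a+\sqrt\delta\,[v_1,\dots,v_N],\qquad \hat\Gamma=\gamma_a+\Pi_f+\delta\sum_{j=2}^N\Pi_{\theta^{(k_j)}} .$$

By (1), Γ̂ has density (1 + (N−1)δ)σ and energy at most E(Γ) + Cδ^{1/5}.

Since N ≥ 3, both v_{N−1} and v_N are partners. Lemma 4 and (4) therefore give Γ̂ = γ_b + O₁(δ^{11/10}). Lemma 5 with B = 0 gives (A).

### The case N = 2

Now Lemma 4 also requires n_a(v_1) to be small, which need not hold. We first rebuild the part of a with small occupation numbers.

**Step 1: move the remainder away from the large eigenvalues.** Put t = δ^{1/5}. Let P be the spectral projection of γ_a onto (t,∞), and let Q = 1 − P. Then P has finite rank. Since P ≤ γ_a/t, we have E(P) ≤ M/t.

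Apply Lemma 3(a) with z = f and with u running over an orthonormal basis of P𝔥. This gives ∫‖Pf^{(k)}‖²dk ≤ 2πδM/t. Hence some k ∈ [R,2R] satisfies

$$\|Pf^{(k)}\|^2\le\frac{C\delta}{Rt}=C\delta^{6/5}.$$

Put y = Qf^{(k)} and

$$\Gamma_1=\gamma_a+\Pi_{f^{(k)}},\qquad T=Q\gamma_a+\Pi_y .$$

By (1) and (2),

$$\rho_{\Gamma_1}=\sigma,\qquad E(\Gamma_1)\le E(\Gamma)+4\delta^{1/5},\qquad \Gamma_1=P\gamma_a+T+O_1(\delta^{11/10}). \tag{5}$$

Since Π_{Pf^{(k)}} ≤ δP, we have ‖Pf^{(k)}‖²_{H¹} ≤ δM/t ≤ M. Thus ‖y‖_{H¹} ≤ C and E(T) ≤ C. Also ‖T‖ ≤ t + δ ≤ 2t. Diagonalize T as

$$T=\sum_{j\ge1}\lambda_j\Pi_{\varphi_j},\qquad\lambda_1\ge\lambda_2\ge\dots\ge0,$$

with the φ_j orthonormal in Q𝔥. If T has finite rank, pad the list with zero eigenvalues.

Both marginals of a equal γ_a. Its Schmidt decomposition therefore gives a = a_P + a_Q, where a_P = (P⊗P)a and a_Q = (Q⊗Q)a. Here γ_{a_P} = Pγ_a and ‖a_Q‖_* ≤ √t.

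**Step 2: bosons.** Put b = a_P + Σ √λ_j φ_j⊗φ_j. Then γ_b = Pγ_a + T and ‖b − a‖_* ≤ C√t = Cδ^{1/10}. By (5), Lemma 5 with Γ̂ = Γ₁ and B = 0 gives (A).

**Step 3: pair the eigenvalues for fermions.** Put g_j = λ_{2j−1} − λ_{2j} and

$$b=a_P+\sum_j\sqrt{\lambda_{2j}}\,[\varphi_{2j-1},\varphi_{2j}],\qquad B=\sum_jg_j\Pi_{\varphi_{2j-1}} .$$

Then γ_b + B = Pγ_a + T. Consequently,

$$\Gamma_1=\gamma_b+B+O_1(\delta^{11/10}),\qquad E(\gamma_b)\le C,\qquad \|b-a\|_*\le C\delta^{1/10}. \tag{6}$$

The nonzero eigenvalues of γ_a have even multiplicity. Indeed, contraction with the antisymmetric tensor a is an antilinear map whose square is −γ_a.

Thus the decreasingly ordered eigenvalues ν_j of Qγ_a satisfy ν_{2j−1} = ν_{2j}. Since T ≥ Qγ_a, the min–max principle gives λ_{2j} ≥ ν_{2j}. Hence

$$\operatorname{Tr}B=\operatorname{Tr}T-2\sum_j\lambda_{2j}\le\operatorname{Tr}T-\operatorname{Tr}Q\gamma_a\le\delta. \tag{7}$$

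Let J = {j : λ_{2j−1} > δ/8}. Since the λ_j decrease, telescoping gives

$$\sum_{j\notin J}g_j\le\delta/8. \tag{8}$$

Steps 4 and 5 treat the two remaining possibilities.

**Step 4: some j ∈ J has g_j > δ^{1/25}λ_{2j−1}.** We split this pair of orbitals and give each its own partner.

Write λ, λ′, φ, φ′ for λ_{2j−1}, λ_{2j}, φ_{2j−1}, φ_{2j}. By the definition of J and (7),

$$g_j>\delta^{26/25}/8,\qquad \lambda'\le\lambda\le\delta^{24/25}.$$

Put b₀ = b − √λ′ [φ,φ′]. Then γ_{b₀} = γ_b − λ′(Π_φ + Π_{φ′}), and n_{b₀}(φ) = n_{b₀}(φ′) = 0.

Choose a partner (v,l) for γ_{b₀} and φ, φ′. Then choose a partner (v′,l′) for γ_{b₀} and φ, φ′, v. Set

$$b_1=b_0+\sqrt\lambda\,[\varphi,v],\qquad b_2=b_1+\sqrt{\lambda'}\,[\varphi',v'] .$$

For z = φ′ and for z = v′, (4) gives

$$n_{b_1}(z)\le n_{b_0}(z)+\sqrt\lambda\,\big(|\langle z,\varphi\rangle|+|\langle z,v\rangle|\big)\le C\big(\delta^{3/5}+\sqrt\lambda\,\delta^{1/5}\big).$$

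Apply Lemma 4 twice. Since λδ^{1/5} + √λ δ^{3/5} ≤ 2δ^{27/25}, we obtain

$$\gamma_{b_2}=\gamma_b+g_j\Pi_\varphi+\lambda\Pi_{\theta^{(l)}}+\lambda'\Pi_{\theta^{(l')}}+O_1(\delta^{27/25}).$$

Put Γ̂ = Γ₁ + λΠ_{θ^{(l)}} + λ′Π_{θ^{(l′)}}. It has density (1 + λ + λ′)σ and energy at most E(Γ) + Cδ^{4/25}. By (6),

$$\hat\Gamma=\gamma_{b_2}+(B-g_j\Pi_\varphi)+O_1(\delta^{27/25}).$$

Lemma 5 gives a pair with

$$\delta'\le\delta-\delta^{26/25}/8+C\delta^{27/25}\le\delta-\delta^{26/25}/16 .$$

By (6) and ‖b₂ − b‖ ≤ C√λ, the cost is at most Cδ^{1/10}. This is (B).

**Step 5: every j ∈ J has g_j ≤ δ^{1/25}λ_{2j−1}.** The corresponding part of B then has small energy. Put

$$B_1=\sum_{j\in J}g_j\Pi_{\varphi_{2j-1}},\qquad\mu=\operatorname{Tr}B_1\le\delta .$$

We have B₁ ≤ δ^{1/25}T, so E(B₁) ≤ Cδ^{1/25}.

If μ ≤ δ/8, then Tr B ≤ δ/4 by (8). In this case (5), (6) and Lemma 5 already give (A).

Suppose μ > δ/8. By (1), the unit vector u = √(ρ_{B₁}/μ) satisfies ‖∇u‖ ≤ L := Cδ^{−12/25}. Apply Lemma 3(b) to u, with A = γ_b and with R₁ = δ^{−99/200} in place of R. We get k₁ ∈ [R₁,2R₁] and a unit vector v_1 with

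$$\|v_1-u^{(k_1)}\|\le C\delta^{3/200},\qquad n_b(v_1)^2\le CLR_1^{-3}\le C\delta^{201/200}.$$

Choose a partner (v_2,k₂) for γ_b and v_1, and put b₁ = b + √μ [v_1,v_2]. Lemma 4 gives

$$\gamma_{b_1}=\gamma_b+\mu\Pi_{u^{(k_1)}}+\mu\Pi_{\theta^{(k_2)}}+O_1(\delta^{401/400}). \tag{9}$$

We now make the matching change in Γ₁, keeping it positive and keeping its density proportional to σ. By (6), B₁ ≤ Γ₁ + κ for some κ ≥ 0 with Tr κ ≤ Cδ^{11/10}. Take G from Lemma 2, and put

$$B'=GB_1G^*\le\Gamma_1,\qquad h=\sqrt{\rho_{B'}} .$$

Then Tr B′ ≤ δ. Applying (2) to GB₁^{1/2} and B₁^{1/2} gives ‖h − √μ u‖ ≤ Cδ^{11/20} and

$$B'=B_1+O_1(\delta^{21/20}),\qquad \Pi_{h^{(k_1)}}=\mu\Pi_{u^{(k_1)}}+O_1(\delta^{21/20}). \tag{10}$$

Define

$$\hat\Gamma=(\Gamma_1-B')+\Pi_{h^{(k_1)}}+\mu\Pi_{\theta^{(k_2)}}\ge0 .$$

Its density is exactly (1+μ)σ. By (1) and (5),

$$E(\hat\Gamma)\le E(\Gamma_1)+4R_1^2\delta+C\delta^{1/5}\le E(\Gamma)+C\delta^{1/100}.$$

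By (6), (9) and (10),

$$\hat\Gamma=\gamma_{b_1}+(B-B_1)+O_1(\delta^{401/400}).$$

Lemma 5 and (8) give a pair with δ′ ≤ δ/8 + Cδ^{401/400} ≤ δ/2. By (6) and ‖b₁ − b‖ ≤ C√δ, its cost is at most Cδ^{1/100}. This is (A). ∎

**Proof of Theorem 4.** Use Proposition 6 with M + 1 in place of M, and put β = 1/100.

In case (A), δ^β − δ′^β ≥ (1 − 2^{−β})δ^β. In case (B), concavity gives

$$\delta^\beta-\delta'^\beta\ge\beta\delta^{\beta-1}(\delta-\delta')\ge\tfrac\beta{16}\,\delta^{1/20}.$$

So in both cases the cost is at most C₁(δ^β − δ′^β). Decrease δ₀ so that C₁δ₀^β ≤ 1.

Now iterate, leaving the pair unchanged if its defect becomes zero. The cost bounds telescope, so the pairs (a_m,Γ_m) satisfy

$$E(\Gamma_m)\le E(\Gamma)+C_1\delta^\beta\le M+1,\qquad \|a_m-a\|_*\le C_1\delta^\beta .$$

In particular, Proposition 6 applies at every stage. The defects satisfy δ_{m+1} ≤ δ_m − δ_m^{26/25}/16, so they tend to zero.

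Since γ_{a_m} ≤ Γ_m, we have E(γ_{a_m}) ≤ E(Γ_m) and ρ_{a_m} ≤ σ. A subsequence of (a_m) therefore converges in L², and weakly in H¹, to some Ψ. We have ρ_Ψ ≤ σ and ‖Ψ‖ = 1, so ρ_Ψ = σ. Both estimates pass to the limit. ∎

## 5. Proof of Theorem 1 for N ≥ 2

Let Ψ ∈ 𝒲_N and ρ_n → ρ_Ψ in 𝒟. Apply Lemma 1 to a decomposition γ_Ψ = Σ Π_{u_j}, and put Γ_n = Σ_j Π_{u_{n,j}}. Using (2), we get

$$\rho_{\Gamma_n}=\rho_n,\qquad \|\Gamma_n-\gamma_\Psi\|_1\to0,\qquad E(\Gamma_n)\to E(\gamma_\Psi).$$

Lemma 2, with b = Ψ and κ = |Γ_n − γ_Ψ|, gives a_n ∈ 𝔥_N such that γ_{a_n} ≤ Γ_n and ‖a_n − Ψ‖ → 0. So (a_n,Γ_n) is a pair for the density ρ_n, and its defect tends to zero.

For large n, Theorem 4 gives Ψ_n ∈ 𝒲_N with

$$\rho_{\Psi_n}=\rho_n,\qquad \limsup_nE(\gamma_{\Psi_n})\le E(\gamma_\Psi),\qquad \|\Psi_n-\Psi\|_*\to0 .$$

For the finitely many other n, take any wave function with density ρ_n.

For v ∈ 𝔥 and Z ∈ 𝔥^{⊗(N−1)},

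$$|\langle v\otimes Z,\Psi_n-\Psi\rangle|\le\|v\|\,\|Z\|\,\|\Psi_n-\Psi\|_*\to0 .$$

These products span a dense subspace, and (Ψ_n) is bounded in H¹. Hence Ψ_n → Ψ weakly in H¹. Since E(γ_·)^{1/2} is an equivalent Hilbert norm, the limsup inequality makes the convergence strong. ∎

## 6. Proof of Theorem 1 for N = 1

### The case q ≥ 2

This follows from the next lemma with m = 2q. Its proof averages over centres of projection, as in Hardt and Lin [4].

**Lemma 7.** Let m ≥ 3 and U ∈ H¹(ℝ^d;ℝ^m). If 0 ≤ s_n → s := |U| in H¹, then there are U_n → U in H¹ with |U_n| = s_n.

*Proof.* Put h_n = s_n − s. It suffices to argue along subsequences on which h_n and ∇h_n tend to zero almost everywhere and are dominated by an L² function.

For y in the unit ball of ℝ^m, put

$$Y=U+h_ny,\qquad r=s_n/|Y|,\qquad W_{n,y}=rY,$$

with r = 0 where s_n = 0. Write 𝔼 for the average over y.

If |U| ≥ 2|h_n|, then r ≤ 3. Otherwise r ≤ 3/|y + U/h_n|. Since m ≥ 3, it follows that 𝔼r² ≤ C at every x. By Fubini's theorem, for almost every y the function r is finite almost everywhere and r∇Y ∈ L².

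For such y, consider the H¹ functions s_nY/(|Y|² + ε²s_n² + ε²)^{1/2}. As ε → 0 they converge in L² to W_{n,y}, and their gradients are bounded by |∇s_n| + r|∇Y|. So W_{n,y} lies in H¹, obeys the same gradient bound, and has modulus s_n.

Now consider the function

$$\mathbb E\big(|W_{n,y}-U|^2+|\nabla W_{n,y}-\nabla U|^2\big).$$

It is at most C(|U|² + |∇U|² + h_n² + |∇h_n|²). This bound shows that it tends to zero almost everywhere on {s = 0}. On {s > 0} it tends to zero almost everywhere by the chain rule, because Y → U ≠ 0 and ∇Y → ∇U uniformly in y.

Dominated convergence gives 𝔼‖W_{n,y} − U‖²_{H¹} → 0. For each n, choose a y for which this norm does not exceed its average. ∎

### The case q = 1, d = 1

Let ψ ∈ 𝒲₁, s = |ψ| and ε > 0. Choose finitely many compact intervals, lying in distinct components of {s > 0}, outside which ψ has L² norm at most ε. On them write ψ = se^{iS}, so that |ψ′|² = s′² + s²S′².

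Each gap I between consecutive intervals contains a zero x₀ of s. Since s(x)² ≤ |x − x₀|‖s′‖², we have ∫_I (s²+η)⁻¹ → ∞ as η → 0. Interpolate S across I with S′ proportional to (s²+η)⁻¹. If D is the required change of phase, then

$$\int_Is^2S'^2\le\frac{D^2}{\int_I(s^2+\eta)^{-1}}\longrightarrow0 .$$

Extend S by constants at both ends, so that S′ ∈ L². For small η, the function ψ_ε = se^{iS} satisfies ‖ψ_ε − ψ‖ ≤ 2ε and ‖ψ_ε′‖² ≤ ‖ψ′‖² + ε. Thus ψ_ε → ψ in H¹ as ε → 0.

If s_n → s in H¹(ℝ), the convergence is also uniform. Hence s_ne^{iS} → ψ_ε in H¹. A diagonal choice proves openness.

### The case q = 1, d ≥ 2

Here a vortex obstructs openness. Put z = x₁ + ix₂ and, with normalizing constants c and c_n,

$$\psi=c\,z\,e^{-|x|^2},\qquad s_n=c_n(|z|^2+1/n)^{1/2}e^{-|x|^2}.$$

By dominated convergence, s_n → |ψ| in H¹. Suppose |ψ_n| = s_n and ψ_n → ψ in H¹. Then u_n = ψ_n/s_n lies in H¹_loc(ℝ^d) and has modulus one. It converges to z/|z| in H¹_loc({z ≠ 0}).

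For u ∈ H¹_loc and real χ ∈ C_c^∞, approximation by smooth functions gives

$$\int\Big(\partial_2\chi\,\operatorname{Im}(\bar u\,\partial_1u)-\partial_1\chi\,\operatorname{Im}(\bar u\,\partial_2u)\Big)=2\int\chi\operatorname{Im}\big(\overline{\partial_1u}\,\partial_2u\big).$$

For u = u_n the right side vanishes, because both derivatives are real multiples of iu_n.

Take χ = χ₁(|z|)χ₂(x₃, …, x_d), with χ₁ = 1 near zero and ∫χ₂ = 1. Omit χ₂ if d = 2. The left side then converges to its value at z/|z|, which is 2π. This contradiction completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

For a frame Φ with span V, let 𝒜(Φ) be the space of real measurable functions v on {Φ ≠ 0} such that vV ⊂ V. Multiplication by v is self-adjoint on V and determines v almost everywhere. So 𝒜(Φ) is a finite-dimensional algebra of real functions containing 1. It is therefore spanned by the indicators of a partition Ω_1, …, Ω_m. Call Φ *irreducible* if m = 1.

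**Step 1: irreducible frames are dense among frames of a given density.** Suppose m ≥ 2. After a constant unitary change of frame, each φ_j is supported in one Ω_i, with φ_1 supported in Ω_1 and φ_2 in Ω_2.

Lazarev and Lieb [7] prove that, for finitely many F_i ∈ L¹(ℝ^d), there is a real S ∈ C_c^∞(ℝ) with ∫F_i(x)e^{iS(x₁)}dx = 0 for all i. So we can arrange that ⟨φ_l,e^{iS}φ_j⟩ = 0 for all j and l.

For 0 < ε < π/4, put α = cos ε, β = sin ε and

$$\varphi_1'=\alpha\varphi_1+\beta e^{iS}\varphi_2,\qquad \varphi_2'=\alpha\varphi_2+\beta e^{iS}\varphi_1,\qquad \varphi_j'=\varphi_j\quad(j\ge3).$$

Then Φ′ is a frame with the same density, and Φ′ → Φ in H¹ as ε → 0. We show that dim 𝒜(Φ′) < m.

Let v ∈ 𝒜(Φ′) and V₀ = span(φ_3, …, φ_N). For z ∈ V₀, the restriction of c₁φ_1′ + c₂φ_2′ + z to Ω_1 is the orthogonal sum

$$c_1\alpha\varphi_1+c_2\beta e^{iS}\varphi_1+1_{\Omega_1}z .$$

It vanishes only if c₁ = c₂ = 0. The same holds on Ω_2. So every element of span Φ′ supported in a single Ω_i lies in V₀. In particular vφ_j ∈ V₀ for j ≥ 3. Thus v preserves V₀, and by self-adjointness it preserves span(φ_1′,φ_2′).

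Suppose v is not a scalar on this plane. Then its two eigenvectors have disjoint supports. Writing the first as c₁φ_1′ + c₂φ_2′, we get

$$(c_1\alpha+c_2\beta e^{iS})(-\bar c_2\alpha+\bar c_1\beta e^{iS})=0\quad\text{almost everywhere on }\{\varphi_1\ne0\}.$$

Each factor vanishes for at most one value of e^{iS}. But e^{iS} is not constant on this set, since ⟨φ_1,e^{iS}φ_1⟩ = 0. Both factors must therefore vanish somewhere, giving |c₁|α = |c₂|β and |c₂|α = |c₁|β. This forces α = β, a contradiction.

Hence v is constant on {φ_1 ≠ 0} ∪ {φ_2 ≠ 0}. It follows that v ∈ 𝒜(Φ) and that v has the same value on Ω_1 and Ω_2. So dim 𝒜(Φ′) < m. Finitely many arbitrarily small steps now reach an irreducible frame.

**Step 2: openness at an irreducible frame Φ.** Regard Φ as taking values in ℝ^{2qN}. For any Ξ ∈ 𝔥^N, let 𝒢(Ξ) be the traceless part of its Gram matrix. For A ∈ C_c^∞(ℝ^d; 𝔰𝔬(2qN)), the tuple e^AΞ has the same pointwise modulus as Ξ.

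We claim that the derivative of A ↦ 𝒢(e^AΦ) at zero maps onto the traceless Hermitian matrices. Otherwise some nonzero traceless Hermitian N×N matrix Λ satisfies

$$\int\operatorname{Re}\langle\Lambda\Phi(x),A(x)\Phi(x)\rangle\,dx=0\quad\text{for all }A .$$

For Φ(x) ≠ 0, the space 𝔰𝔬(2qN)Φ(x) is the real orthogonal complement of Φ(x). Hence ΛΦ(x) = v(x)Φ(x) almost everywhere, with v real. Then v ∈ 𝒜(Φ), so v is constant. Thus Λ is scalar and therefore zero, a contradiction.

Choose a finite-dimensional space of fields A on which this derivative is an isomorphism. Given ρ_n → ρ_Φ, Lemma 7 provides Ξ_n → Φ in H¹ with |Ξ_n|² = Nρ_n. Apply the implicit function theorem to (A,Ξ) ↦ 𝒢(e^AΞ). For large n it gives A_n → 0 in the chosen space with 𝒢(e^{A_n}Ξ_n) = 0.

The Gram matrix of e^{A_n}Ξ_n has trace N, so it is the identity. These tuples are frames of density ρ_n, and they converge to Φ in H¹.

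By Step 1, every open set of frames that contains a frame of density ρ contains an irreducible one. Step 2 therefore proves Theorem 2. ∎

## 8. Proof of Theorem 3

The interaction is infinitesimally form-bounded with respect to the kinetic energy [8]. So, for large c, 𝒬(Ψ) + c‖Ψ‖² is the square of an equivalent Hilbert norm on H¹. Let ρ_n → ρ in 𝒟.

**The Levy–Lieb functional.** Applying Theorem 1 to a minimizer for ρ gives limsup F_LL[ρ_n] ≤ F_LL[ρ].

Minimizers Ψ_n for ρ_n are therefore bounded in H¹, and their densities are tight. Every subsequence has a further subsequence converging in L², and weakly in H¹, to some Ψ of density ρ. Along it,

$$F_{LL}[\rho]\le\mathcal Q(\Psi)\le\liminf\mathcal Q(\Psi_n)\le\limsup\mathcal Q(\Psi_n)\le F_{LL}[\rho].$$

This proves continuity and shows that Ψ is a minimizer. It also gives convergence of the Hilbert norms, so the subsequence converges strongly in H¹.

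**The Kohn–Sham functionals.** The same argument, using Theorem 2, proves continuity of T_S. The Hartree term is a bounded quadratic form in √ρ ⊗ √ρ ∈ H¹(ℝ^{2d}), so it is continuous. Hence E_xc is continuous.

**The Lieb functional.** We use three known facts [8, 9].

1. F_L is a supremum of affine functionals given by potentials in L^p + L^∞. It is therefore lower semicontinuous on 𝒟.
2. F_L[ρ] is the minimum of Σα_jF_LL[σ_j] over countable convex decompositions ρ = Σα_jσ_j with σ_j ∈ 𝒟.
3. |F_LL[ρ]| ≤ C‖√ρ‖²_{H¹}.

The upper bound in fact 3 comes from the Harriman–Lieb orbitals √ρ exp(2πij∫_{−∞}^{x₁} m_{√ρ}), j = 1, …, N, together with (3).

For real u ∈ H¹, put F̃(u) = ‖u‖²F_LL[u²/‖u‖²], with F̃(0) = 0. This function is continuous on H¹, and |F̃(u)| ≤ C‖u‖²_{H¹}.

Take an optimal decomposition of ρ and put u_j = √(α_jσ_j). Coercivity of 𝒬 and (1) give Σ‖u_j‖²_{H¹} < ∞. With u_{n,j} from Lemma 1,

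$$F_L[\rho_n]\le\sum_j\tilde F(u_{n,j})\longrightarrow\sum_j\tilde F(u_j)=F_L[\rho].$$

The limit holds because each term converges and the tails are uniformly small. So F_L is also upper semicontinuous. ∎
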